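\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Classes of relative connections]{A short construction of the
classes of a relative connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle with a connection along the fibers of a smooth
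morphism $X\to S$ in characteristic zero. Bloch and Esnault attached to it
functorial Chern classes in a ring of relative algebraic differential
characters, by proving a splitting principle and a Whitney formula. We give
a short proof of their theorem, valid for a connection along any
distribution. The splitting principle is read off from a local direct sum
decomposition. The Whitney formula follows from it by a deformation over
$\P^1$, with no use of purity, duality or Gysin maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\to S$ be a smooth morphism, with $S$ smooth over a field of
characteristic zero, and let $E$ be a vector bundle on $X$. A connection
$\nabla$ on $E$ along the fibers of $f$ forces the $n$-th Chern class of $E$
to vanish in $H^n(X,\Omega^n_X/f^*\Omega^n_S)$. The main theorem of Bloch
and Esnault in \cite{BE} refines this vanishing. They define a graded ring
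$AD^*(X/S)$ mapping to the Chow ring, prove a splitting principle for it
\cite[Theorem 3.7]{BE}, and obtain functorial classes
$$c_n(E,\nabla)\in AD^n(X/S)$$
which satisfy the Whitney formula \cite[Theorem 3.11]{BE}. For a proper
family of curves, the trace of $c_2(E,\nabla)$ is a connection on the line
bundle $f_*c_2(E)$. Beilinson had earlier found such a connection by
analytic means; a more recent analytic treatment is in \cite{EFW}.

The proof in \cite{BE} has three laborious steps. The product is checked
case by case. The higher direct images of certain sheaves of forms on
$\P(E)$ are computed by two inductions. Finally, the Whitney formula rests
on a Gysin map, which is built from purity and Grothendieck duality. A
second construction in the same paper uses the Weil algebra of Beilinson and
Kazhdan on the simplicial classifying scheme.

In this note we remove these steps. We replace $f^*\Omega^1_S$ by an
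arbitrary subbundle $N\subset\Omega^1_X$, so that $X$ and $\P(E)$ become
objects of one category, in which $\P(E)$ classifies horizontal quotients of
rank one. The characters are the cohomology of a commutative differential
graded algebra, so the ring axioms need no verification. Locally on $X$ the
sheaves of forms on $\P(E)$ are direct sums whose cohomology is known, and
this gives the splitting principle (theorem \ref{spl}). For the trivial
bundle of rank two, that principle says that characters are constant in
families over $\P^1$. The Whitney formula (theorem \ref{main}) is thereby
reduced to direct sums, where it follows from a covering by two open sets.
Apart from basic properties of Milnor $K$-sheaves, we quote only the
$\sK$-cohomology and the Hodge cohomology of a projective bundle. Both are
also quoted in \cite{BE}, and neither involves a connection.

The individual devices are not new. The splitting of forms on $\P(E)$ by a
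connection is due to Esnault \cite{E1}. For an absolute connection the
decomposition \eqref{dec} exists globally and is used in \cite[\S2]{E}; the
point here is that a local one is enough. Replacing a cone by polynomial
forms on an interval is the Thom--Whitney construction of Sullivan and
Navarro Aznar \cite{Na}. Deforming an extension over $\P^1$ is familiar from
Bott--Chern theory \cite{BGS}, and constancy over $\P^1$ of the classes of
flat bundles is used in \cite{E2}. The argument with two open sets is
classical; see for instance \cite[\S3]{De}, where the theory is
$\A^1$-invariant, which ours is not. That the projective bundle formula can
replace $\A^1$-invariance is the theme of \cite{AI} and \cite{AHI}, in the
framework of motivic spectra. We use none of that framework.

The last section recalls how the classical trace map produces the connection
on $f_*c_2(E)$; there we follow \cite{BE} and claim no simplification. The
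complements in \cite{BE} on the Weil algebra, on gerbes and on the trace
complex are not discussed.

\section{Relative Cohomology}

Varieties are smooth and separated over a field $k$ of characteristic $0$,
and carry the Zariski topology. Let $\sK_n$ be the Milnor $K$-sheaf, with
$\sK_n=0$ for $n<0$. By \cite{Ke} it equals its image in $K_n^M(k(X))$,
which is the sheaf used in \cite{BE}. The sum $\bigoplus_n\sK_n[-n]$ is a
graded commutative algebra, and $d\log:\sK_n[-n]\to\Omega_X^{\ge n}$ is a
natural multiplicative map of complexes. We keep $\Omega^m_X$ in degree $m$
and use the Koszul sign rule throughout.

\begin{defn}
A \emph{pair} $(X,N)$ is a variety $X$ with a subbundle
$N\subset\Omega^1_X$. A \emph{morphism} $g:(Y,M)\to(X,N)$ is a morphism of
varieties such that $g^*\Omega^1_X\to\Omega^1_Y$ sends $g^*N$ into $M$. A
\emph{connection} on a vector bundle $E$ over $(X,N)$ is an additive map
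$$\nabla:E\to(\Omega^1_X/N)\otimes E$$
satisfying the Leibniz rule.
\end{defn}

No integrability is required of $N$ or of $\nabla$. Connections pull back
along morphisms of pairs. A map of bundles which commutes with the
connections is called horizontal. The relative situation is the case
$N=f^*\Omega^1_S$.

Consider the ideal
$$\sI=N\oplus\Omega^2_X\oplus\Omega^3_X\oplus\cdots\subset\Omega_X^\bullet$$
and its powers $\sI^n\subset\Omega_X^{\ge n}$, where
$\sI^n=\Omega^\bullet_X$ for $n\le0$. These are subcomplexes, since
$d\sI\subset\Omega_X^{\ge2}\subset\sI$. Put $\sI^{n,m}=\sI^n\cap\Omega^m_X$.
Locally, extend a basis of $N$ to a basis of $\Omega^1_X$, and give weight
$2$ to the basis vectors in $N$ and weight $1$ to the others. Then
\begin{equation}\label{wt}
\sI^n\text{ is spanned by the exterior monomials of weight}\ \ge 2n.
\end{equation}
Indeed, $\sI$ is spanned by the monomials of weight $\ge2$, and a monomial
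with $a$ factors of weight $2$ and $b$ of weight $1$ lies in
$\sI^{a+[b/2]}$. In particular
$\sI^{n,n+p}=\wedge^{n-p}N\cdot\Omega_X^{2p}$ for $0\le p\le n$, and for
$N=f^*\Omega^1_S$ the complex $\sI^n[n]$ is the complex $\sF^n$ of
\cite{BE}. For $N=\Omega^1_X$ we have $\sI^n=\Omega_X^{\ge n}$.

Let $\Lambda=\Q[t]\oplus\Q[t]\,dt$ be the de Rham algebra of the line. For
$w\in\Lambda\otimes\Omega_X^\bullet$, write $w|_i$ for the result of setting
$t=i$, $dt=0$. The maps $|_0$ and $|_1$ are left inverse to the
quasi-isomorphism $\Omega_X^{\ge n}\to\Lambda\otimes\Omega_X^{\ge n}$, so
they induce the same isomorphism on hypercohomology.

\begin{defn}
For $n\in\Z$, let
$$\sA(n)\subset\sK_n[-n]\oplus\sI^n\oplus(\Lambda\otimes\Omega_X^{\ge n})$$
be the subcomplex of triples $(a,\phi,w)$ with $w|_0=d\log a$ and
$w|_1=\phi$. Put
$$AD^n(X,N)=\HH^{2n}(X,\sA(n)).$$
\end{defn}

Under componentwise multiplication, $\sA=\bigoplus_n\sA(n)$ is a sheaf of
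graded commutative differential algebras, contravariant in the pair. Hence
$AD^*$ is a contravariant functor from pairs to commutative graded rings. We
omit $N$ from the notation when it is understood.

\begin{prop}\label{comp}
\begin{itemize}
\item[a)] The complex $\sA(n)$ is naturally quasi-isomorphic to
$$\sC(n)={\rm cone}\Big(\sK_n[-n]\oplus\sI^n
\xrightarrow{d\log\,\oplus\,-{\rm incl}}\Omega_X^{\ge n}\Big)[-1],$$
and the product corresponds to Beilinson's product on the cone. Thus
$AD^*(X,f^*\Omega^1_S)$ is the ring $AD^*(X/S)$ of \cite{BE}.
\item[b)] We have
$$AD^n(X,N)=\HH^n\big(X,\ \sK_n\to\Omega^n_X/\sI^{n,n}\to\cdots\to
\Omega_X^{2n-1}/\sI^{n,2n-1}\big).$$
In particular $AD^1(X,N)$ is the group of isomorphism classes of line
bundles with connection over $(X,N)$.
\end{itemize}
\end{prop}

\begin{proof}
The differential of $\sC(n)$ is
$(a,\phi,\omega)\mapsto(0,d\phi,\phi-d\log a-d\omega)$. Define maps of
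complexes $\sigma:\sC(n)\to\sA(n)$ and $\rho:\sA(n)\to\sC(n)$ by
\begin{align*}
\sigma(a,\phi,\omega)&=\big(a,\ \phi,\ (1-t)\,d\log a+t\phi+dt\,\omega\big),\\
\rho(a,\phi,w'+dt\,w'')&=\big(a,\ \phi,\ \textstyle\int_0^1w''\big),
\end{align*}
where $w',w''$ are polynomials in $t$. Then $\rho\sigma={\rm id}$, and
$w'+dt\,w''\mapsto\int_0^tw''$ is a contracting homotopy of $\ker\rho$. So
both maps are quasi-isomorphisms. For $x=(a,\phi,\omega)$ and
$y=(b,\psi,\nu)$, the components of $\rho(\sigma x\cdot\sigma y)$ are
$\{a,b\}$, $\phi\wedge\psi$ and
$$\tfrac12\,\omega\wedge(d\log b+\psi)
+\tfrac12(-1)^{\deg x}(d\log a+\phi)\wedge\nu.$$
This is Beilinson's product $\cup_{1/2}$, which defines the ring structure
in \cite[Definition 2.2]{BE}. (It is written there on the shifted complexes
$\sA\sD^n_{X/S}=\sC(n)[n]$.) This proves a).

For b), divide $\sC(n)$ by the acyclic subcomplex of all $(0,\phi,\omega)$
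with $\phi,\omega\in\sI^n$. For $n=1$ this leaves
$\sO_X^*\to\Omega^1_X/N$, whose \v Cech $1$-cocycles are the transition
functions and local connection forms of a line bundle with connection.
\end{proof}

\section{Splitting Principle}

Let $E$ be a bundle of rank $r\ge1$ with a connection $\nabla$ over $(X,N)$.
Let $\pi:\P=\P(E)\to X$ be its bundle of rank one quotients, with
tautological sequence
$$0\to H\to\pi^*E\to\sO(1)\to0.$$
We have the connection $\pi^*\nabla$ over the pair $(\P,\pi^*N)$. Its
failure to preserve $H$ is measured by the second fundamental form
$H\to(\Omega^1_\P/\pi^*N)\otimes\sO(1)$. This is $\sO_\P$-linear, and we
write it as
$$\beta:H(-1)\to\Omega^1_\P/\pi^*N.$$
The composite of $\beta$ with the projection to $\Omega^1_{\P/X}$ is an
isomorphism. Indeed, let $e_1,\dots,e_r$ be a local frame of $E$. On the
chart with coordinates $z_i=e_i/e_1$, $i\ge2$, the composite sends the basis
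$(e_i-z_ie_1)\otimes e_1^{-1}$ to the basis $-dz_i$.

\begin{defn}
Let $N_\P\subset\Omega^1_\P$ be the inverse image of ${\rm im}(\beta)$.
\end{defn}

By what we have just seen, $\Omega^1_\P/N_\P\cong\pi^*(\Omega^1_X/N)$. So
$(\P,N_\P)$ is a pair and $\pi$ is a morphism of pairs. From now on, $\P(E)$
denotes this pair. Over it $\pi^*\nabla$ preserves $H$, so $\sO(1)$ has a
quotient connection. We denote its class by
$$\xi\in AD^1(\P).$$

Suppose $N=f^*\Omega^1_S$. The subbundle $\Omega\subset\Omega^1_\P$ of
\cite[Definition 3.1]{BE} contains $\pi^*N$, and $H$ is stable modulo
$\Omega$. Hence $\Omega$ contains $N_\P$, and the two subbundles are equal
because they have the same rank. So $AD^*(\P)$ and $\xi$ are the ring
$AD^*_\tau(\P)$ and the class $\xi$ of \cite{BE}.

\begin{lem}\label{univ}
Let $g:(Y,M)\to(X,N)$ be a morphism, and let $g^*E\to L$ be a horizontal
surjection onto a line bundle with connection. Then the classifying map
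$u:Y\to\P$ is a morphism of pairs, and the isomorphism $u^*\sO(1)\cong L$ is
horizontal.
\end{lem}

\begin{proof}
The second fundamental form of $u^*H\subset g^*E$ is the composite of
$u^*\beta$ with $u^*(\Omega^1_\P/\pi^*N)\to\Omega^1_Y/M$. It vanishes, as
$u^*H$ is the kernel of a horizontal map. So $u^*N_\P$ maps into $M$. The
two connections on $L$ agree because both are quotients of $g^*\nabla$.
\end{proof}

\begin{thm}\label{spl}
For all $p,n\in\Z$, the map
\begin{equation}\label{pb}
\bigoplus_{j=0}^{r-1}\HH^{p-2j}(X,\sA(n-j))\to\HH^p(\P,\sA(n)),\qquad
(x_j)\mapsto\sum_j\pi^*x_j\cdot\xi^j
\end{equation}
is an isomorphism. In particular, $AD^*(\P)$ is a free $AD^*(X)$-module with
basis $1,\xi,\dots,\xi^{r-1}$.
\end{thm}

\begin{proof}
Let $\ell\in H^1(\P,\sK_1)$ be the class of $\sO(1)$, and let
$h\in H^1(\P,\Omega^1_{\P/X})$ be the image of $d\log\ell$. We use two
classical facts.
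\begin{itemize}
\item[(K)] Multiplication by the $\ell^j$ gives isomorphisms
$$\bigoplus_{j=0}^{r-1}H^{q-j}(X,\sK_{n-j})\cong H^q(\P,\sK_n)$$
(\cite[Proposition 54]{Gi}; see also \cite[\S53]{EKM}).
\item[(H)] If $X$ is affine and $G$ is a vector bundle on $X$, then
$H^q(\P,\pi^*G\otimes\Omega^j_{\P/X})$ is isomorphic to $\Gamma(X,G)$, by
multiplication with $h^j$, when $q=j<r$, and is zero otherwise
\cite[Th\'eor\`eme 1.1]{SGA}.
\end{itemize}

By the definition of $\sA$, we have exact sequences
$$0\to\sA(n)\to\sK_n[-n]\oplus\sI^n\oplus(\Lambda\otimes\Omega^{\ge n})
\to\Omega^{\ge n}\oplus\Omega^{\ge n}\to0$$
on $X$ and on $\P$, the surjection being
$(a,\phi,w)\mapsto(w|_0-d\log a,\ w|_1-\phi)$. Summed over $n$, they are
sequences of $\sA$-modules, where $\sA$ acts on the last two summands
through $w|_0$ and $w|_1$ respectively. By the five lemma it suffices to
prove the analogue of \eqref{pb} for $\sK_n[-n]$, for $\sI^n$, and for
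$\Lambda\otimes\Omega^{\ge n}\simeq\Omega^{\ge n}$.

The first case is (K). In the other two, $\xi$ acts through its images in
$\HH^2(\P,\sI)$ and in $\HH^2(\P,\Omega^{\ge1})$. Since $|_0$ and $|_1$
agree on hypercohomology, both images project to $h$. So both cases follow
from the next lemma, the last one by taking $N=\Omega^1_X$, for which
$N_\P=\Omega^1_\P$.

\begin{lem}
If $\eta\in\HH^2(\P,\sI)$ projects to $h$, then multiplication by the
$\eta^j$ gives isomorphisms
$\bigoplus_{j=0}^{r-1}\HH^{p-2j}(X,\sI^{n-j})\cong\HH^p(\P,\sI^n)$.
\end{lem}

\begin{proof}[proof of lemma]
By Mayer--Vietoris we may assume that $X$ is affine and $E$ is free. Lift
the matrix of $\nabla$ to $\Omega^1_X$. The second fundamental form of the
lifted connection is a map $H(-1)\to\Omega^1_\P$ lifting $\beta$. Its image
$V$ projects isomorphically onto $\Omega^1_{\P/X}$, and
$$\Omega^1_\P=\pi^*\Omega^1_X\oplus V,\qquad N_\P=\pi^*N\oplus V.$$
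A local basis of $V$ has weight $2$, so \eqref{wt} gives
\begin{equation}\label{dec}
\sI_\P^{n,m}=\bigoplus_{j=0}^{r-1}\pi^*\sI_X^{n-j,m-j}\otimes\wedge^jV.
\end{equation}

Use \v Cech cochains for the standard affine covering of $\P$. Represent
$\eta$ by a cocycle $\theta+\theta'$, with $\theta\in\check C^1(N_\P)$ and
$\theta'\in\check C^0(\Omega^2_\P)$. As $H^1(\P,\pi^*N)=0$, the class of
$\theta$ lies in the summand $H^1(\P,V)$, and so equals $h$. The map of the
lemma is induced by the map of complexes
$$\bigoplus_{j=0}^{r-1}\Gamma(X,\sI_X^{n-j})[-2j]\to
{\rm Tot}\,\check C^\bullet(\sI^n_\P),\qquad
(x_j)\mapsto\sum_j\pi^*x_j\cup(\theta+\theta')^j.$$
Filter the target by the forms of degree $\ge m$, and the $j$-th summand of
the source by the forms of degree $\ge m-j$. These filtrations are finite,
and the map respects them. On the cohomology of the $m$-th graded pieces it
induces
$$\bigoplus_{j=0}^{r-1}\Gamma(X,\sI_X^{n-j,m-j})\to H^*(\P,\sI_\P^{n,m}),
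\qquad(x_j)\mapsto\sum_j\pm\,\pi^*x_j\cup h^j.$$
This is an isomorphism by \eqref{dec} and (H).
\end{proof}

The theorem follows.
\end{proof}

\begin{defn}\label{cl}
The classes $c_i(E)=c_i(E,\nabla)\in AD^i(X,N)$ are the unique elements,
with $c_0=1$ and $c_i=0$ for $i>r$, such that the polynomial
$$F_E(T)=\sum_{i=0}^r(-1)^ic_i(E)\,T^{r-i}$$
satisfies $F_E(\xi)=0$ in $AD^r(\P)$. For $E=0$ we put $F_E=1$.
\end{defn}

For $N=f^*\Omega^1_S$ this is the relation which defines the classes of
\cite{BE}, with the signs used in the proof of Theorem 3.11 there. For $N=0$
it is the relation which defines the classes of \cite[\S2]{E}.

\begin{thm}\label{main}
The classes $c_n$ have the following properties, and are determined by them.
\begin{itemize}
\item[a)] $c_n(g^*E)=g^*c_n(E)$ for every morphism of pairs $g$.
\item[b)] If $E$ has rank one, then $c_0(E)=1$, $c_1(E)$ is the class of
$(E,\nabla)$, and $c_n(E)=0$ for $n>1$.
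\item[c)] If $0\to E''\to E\to E'\to0$ is an exact sequence of bundles with
connection and horizontal maps, then
$$c_n(E)=\sum_{i=0}^nc_i(E')\,c_{n-i}(E'').$$
\end{itemize}
\end{thm}

\begin{proof}
By lemma \ref{univ}, the natural map $\P(g^*E)\to\P(E)$ is a morphism of
pairs which pulls $\xi$ back to $\xi$. Pulling back the relation
$F_E(\xi)=0$ gives a). In rank one, $\P(E)=(X,N)$ and $\sO(1)=E$, which
gives b).

For c) we must show $F_E=F_{E'}F_{E''}$, and we may assume that $E'$ and
$E''$ have positive rank. Suppose first that $E=E'\oplus E''$ with the
direct sum connection. Let $U',U''\subset\P(E)$ be the open sets on which
the horizontal maps $\pi^*E'\to\sO(1)$ and $\pi^*E''\to\sO(1)$ are
surjective. They cover $\P(E)$. Lemma \ref{univ} gives a morphism of pairs
$U'\to\P(E')$ over $X$ which pulls $\xi$ back to $\xi|_{U'}$. Hence
$F_{E'}(\xi)$ vanishes on $U'$, and so comes from hypercohomology with
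support in $\P(E)-U'$. Likewise $F_{E''}(\xi)$ comes from hypercohomology
with support in $\P(E)-U''$. The supports are disjoint, so
$F_{E'}(\xi)F_{E''}(\xi)=0$. By the uniqueness in definition \ref{cl},
\begin{equation}\label{split}
F_{E'\oplus E''}=F_{E'}F_{E''}.
\end{equation}

For the general case, give $\sO_X^2$ the trivial connection and consider the
pair $P=\P(\sO_X^2)$, with projection $q:P\to X$. For $i=0,1$, the
horizontal surjection $\sO_X^2\to\sO_X$, $(y,z)\mapsto iy+z$, defines a
section $u_i$ of $q$. By lemma \ref{univ} it is a morphism of pairs, and
$u_i^*\sO(1)$ is $\sO_X$ with the trivial connection. Thus $u_i^*\xi=0$. By
theorem \ref{spl} every element of $AD^*(P)$ has the form
$q^*x_0+q^*x_1\cdot\xi$, and therefore
\begin{equation}\label{rigid}
u_0^*=u_1^*:AD^*(P)\to AD^*(X).
\end{equation}
Let $s$ be the image of $(1,0)$ in $\sO(1)$. It is a horizontal section,
and $u_i^*s=i$. The map
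$$q^*E''\to q^*E\oplus\big(q^*E''\otimes\sO(1)\big),\qquad
e\mapsto(e,-e\otimes s)$$
is horizontal, and it is the inclusion of a subbundle because its first
component is. Its cokernel $G$ is thus a bundle with connection over $P$.
As bundles with connection,
$$u_1^*G\cong E,\qquad u_0^*G\cong E'\oplus E''.$$
By a) and \eqref{rigid} we get $F_E=F_{E'\oplus E''}$, and \eqref{split}
gives c).

Finally, a tower of projective bundles gives a morphism of pairs $g$ such
that $g^*E$ has a horizontal filtration with quotients of rank one. By
theorem \ref{spl}, $g^*$ is injective on $AD^*$. So a), b) and c) determine
the classes.
\end{proof}

\begin{cor}
Let $f:X\to S$ be smooth. A bundle with a relative connection has classes
$c_n(E,\nabla)\in AD^n(X/S)$ which satisfy the Whitney formula and are
functorial for commutative squares $(X'\to S')\to(X\to S)$. They lift the
Chern classes in $CH^n(X)$, and they restrict on each fiber of $f$ to the
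absolute classes of \cite{E}.
\end{cor}

\begin{proof}
Take $N=f^*\Omega^1_S$ in theorem \ref{main}. A commutative square is a
morphism of pairs. So is the identity map $(X,\Omega^1_X)\to(X,N)$. By
proposition \ref{comp} b) and Bloch's formula \cite{Ro}, we have
$AD^n(X,\Omega^1_X)=H^n(X,\sK_n)=CH^n(X)$, and for this pair definition
\ref{cl} is Grothendieck's definition of Chern classes. For a fiber $X_s$,
apply a) to $(X_s,0)\to(X,N)$. If $s$ is not closed, this morphism lies over
the extension of ground fields $k\subset k(s)$, which changes nothing in
lemma \ref{univ} or in the proof of a).
\end{proof}

\section{The image of $c_{d+1}$ in a proper family}

Let now $f:X\to S$ be smooth and proper of relative dimension $d\ge1$, and
let $N=f^*\Omega^1_S$. As in \cite{BE}, we take the classical trace as
given, in the following form. The Cousin complex $C^\bullet(\sG)$ is
functorial in the abelian sheaf $\sG$. It is a flasque resolution if $\sG$
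is a vector bundle, and also if $\sG=\sK_n$, when it is the Gersten complex.
There are maps of complexes
$$f_*C^{\bullet}(\sK_{n})\to C^{\bullet-d}(\sK_{n-d}),\qquad
f_*C^{\bullet}(\Omega_X^m)\to C^{\bullet-d}(\Omega_S^{m-d}).$$
The first is given by norms and induces the push-forward of cycles
\cite{Ro}. The second is Grothendieck's trace; it factors through the
quotient $f^*\Omega_S^{m-d}\otimes\Omega^d_{X/S}$ of $\Omega^m_X$ and
commutes with the exterior derivative (\cite{EZ}, \cite[\S5]{Ye}). With the
usual signs the two are compatible with $d\log$. By transitivity of traces,
this is the formula ${\rm Tr}\circ d\log=d\log\circ{\rm Norm}$ for finite
field extensions.

\begin{cor}
The trace defines a homomorphism
$$f_*:AD^{d+1}(X/S)\to\HH^1\big(S,\ \sO_S^*\xrightarrow{d\log}\Omega^1_S
\to\cdots\to\Omega_S^{[\frac{d+1}2]}\big)$$
lifting the push-forward of cycles. Thus $f_*c_{d+1}(E,\nabla)$ lifts
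$f_*c_{d+1}(E)\in{\rm Pic}(S)$ to the class of a line bundle with
connection, and the connection is integrable if $d\ge3$. For a family of
curves, this applies to $c_1(E,\nabla)^2$ as well as to $c_2(E,\nabla)$.
\end{cor}

\begin{proof}
A monomial of degree $d+i$ with nonzero image in
$f^*\Omega_S^i\otimes\Omega^d_{X/S}$ has weight $d+2i$. For
$i\le[\frac{d+1}2]$ this is less than $2(d+1)$, so by \eqref{wt} the trace
factors through $\Omega_X^{d+i}/\sI^{d+1,d+i}$. Now take the complex of
proposition \ref{comp} b) with $n=d+1$, drop the forms of degree
$>d+[\frac{d+1}2]$, and apply the trace to its Cousin resolution.
\end{proof}

\end{document}
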